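\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The number of minimal zero-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of minimal zero-sum sequences over the cyclic group of
order $n$ is asymptotic to $\varphi(n)p(n)$, where $p$ is the partition
function, and find a second term which is present for even $n$. We also give an
asymptotic formula for abelian groups with a cyclic subgroup of bounded index,
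and a logarithmic estimate valid for all finite abelian groups.
\end{abstract}

\section*{Introduction}

The solutions of the congruence
\[
R_1+2R_2+\dots+nR_n\equiv0\pmod n
\]
in nonnegative integers form a monoid. Its indecomposable elements are the
\textit{minimal zero-sum sequences} over $\BZ_n$, and we denote their number by
$M(\BZ_n)$. This is also the number of generators of the ring of invariants of
the regular representation of $\BZ_n$. The problem of finding its rate of growth
goes back to V.~Kac \cite{Kac}, who used it to bound from below the number of
fundamental invariants of binary forms. Every partition of $n$ gives an
indecomposable solution, so $M(\BZ_n)\ge p(n)$. J.~Dixmier, P.~Erd\H{o}s and
J.-L.~Nicolas \cite{DEN} raised this to a lower bound of order
$p(n)\sqrt n/(\log n\log\log n)$. An account of the problem is given
in~\cite{HW}.

Further solutions arise when a partition of $n$ is multiplied by a unit of
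$\BZ_n$. They are said to have \textit{index one}. An upper bound requires an
understanding of all the other solutions. S.~Savchev and F.~Chen \cite{SC} and
P.~Yuan \cite{Yuan} proved that a minimal zero-sum sequence with at least
$\lfloor n/2\rfloor+2$ terms has index one, but a typical partition has only
about $\sqrt n\log n$ parts. The results closest to ours are those of H.~Nguyen,
E.~Szemer\'edi and V.~Vu \cite{NSV} and of Nguyen and Vu \cite{NV}. For
\textit{prime} $n$ they described zero-sum free sets and sequences up to a few
exceptional terms. For sets, and for sequences with bounded multiplicities, they
deduced the number of such objects up to a factor $e^{o(\sqrt n)}$. We are not
aware of an earlier asymptotic formula for $M(\BZ_n)$, even for prime~$n$.

Here we solve the problem for all $n$. We prove (Theorem~\ref{thm:main}) that
\[
M(\BZ_n)=\varphi(n)p(n)+\varphi(n/2)\,p_2(n/2)
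+O\bigl(n^{-1/2}\varphi(n)p(n)\bigr),
\]
where $\varphi$ is Euler's function, $p_2$ counts partitions with parts of two
colours, and the second term is omitted for odd $n$. In particular
$M(\BZ_n)\sim\varphi(n)p(n)$, and almost all minimal zero-sum sequences have
index one. A feature of composite $n$ is that every bounded divisor of $n$
produces a family of solutions of the same exponential order as $p(n)$. Estimates
on the logarithmic scale therefore cannot identify the dominant family.

Our method is the passage between the small and the grand canonical ensembles of
partitions, due to B.~Fristedt \cite{F} and A.~Vershik \cite{V}. We use it in the
form developed by Yu.~Yakubovich \cite{Y} for limit shapes. There the
multiplicities of parts are made independent, deviations are shown to be
exponentially unlikely, and a local limit theorem controls the cost of fixing the
total. The set of minimal zero-sum sequences carries no evident multiplicative
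structure. We show that it is covered by multiplicative ensembles, one for each
character of the group, at the cost of a factor $e^{O(\sqrt n/\log n)}$. The
exponential bounds absorb this cost, and a local estimate then separates the
competing families.

Section~\ref{sec:def} introduces these ensembles. In Section~\ref{sec:str} we
prove the covering statement and deduce a logarithmic estimate for all finite
abelian groups (Theorem~\ref{thm:log}). Section~\ref{sec:grand} contains the
exponential bounds. In Section~\ref{sec:small} we obtain the asymptotic formulas,
and Section~\ref{sec:ex} illustrates them.

\section{Zero-sum sequences and multiplicative measures}\label{sec:def}

Let $G$ be an abelian group of order $n$. A \textit{sequence} $S$ over $G$ is a
finite multiset of its elements. The distinct terms of $S$ are its
\textit{values}; they form the set $\supp S$. A \textit{subsum} is the sum of a
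subsequence, and it is called nonempty if the subsequence is nonempty.

\begin{definition}
A sequence is \textit{zero-sum free} if $0$ is not a nonempty subsum. A nonempty
sequence is a \textit{minimal zero-sum sequence}, or an \textit{atom}, if its sum
is $0$ and all its proper subsequences are zero-sum free. We write $M(G)$ for the
number of atoms and $Z(G)$ for the number of zero-sum free sequences, the empty
one included.
\end{definition}

A zero-sum free sequence has distinct partial sums, hence fewer than $n$ terms,
and so $Z(G)\le4^n$. Appending to it the negative of its sum gives an atom with a
marked value, and this is a bijection. Thus
\begin{equation}\label{eq:ZM}
Z(G)=\sum_{S\text{ an atom}}|\supp S|,\qquad M(G)\le Z(G)\le nM(G).
\end{equation}

Put $\kappa=\pi\sqrt{2/3}$ and let $p_d(s)$ be the number of partitions of $s$
with parts of $d$ colours, so $p_1=p$. We use three classical results.
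\begin{itemize}
\item (Olson \cite{Olson}.) A zero-sum free set of $k$ distinct elements has at
least $k^2/9$ distinct nonempty subsums.
\item (Kneser, see \cite[Ch.~4]{Nath}.) If $P$ is a nonempty subset of a finite
abelian group and $L$ is the stabilizer of the $h$-fold sumset $hP$, then
$|hP|\ge h|P+L|-(h-1)|L|$.
\item (Meinardus, see \cite[Ch.~6]{Andrews}.) For fixed $d$ and $s\to\infty$
\begin{equation}\label{eq:mein}
p_d(s)\sim2^{-1/2}(d/24)^{(d+1)/4}s^{-(d+3)/4}e^{\kappa\sqrt{ds}}.
\end{equation}
\end{itemize}

\subsection*{The ensemble of a character}

By a \textit{character} we mean a homomorphism $\chi\colon G\to\BR/\BZ$. Let
$\chi\ne0$ and $d=d_\chi=|\ker\chi|$. The \textit{weight}
$w(a)=w_\chi(a)\in[0,n)$ of $a\in G$ is defined by $w(a)/n\equiv\chi(a)\pmod1$,
and the weight of a sequence is the sum of the weights of its terms. Each of the
numbers $0,d,\dots,n-d$ is the weight of exactly $d$ elements. So a sequence over
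$G\setminus\ker\chi$ of weight $ds$ is a $d$-coloured partition of $s$ with parts
less than $n/d$.

To add weights without reduction modulo $n$ we use the group
\[
\Gamma=\Gamma_\chi=\{(u,a)\in\BR\times G\colon u/n\equiv\chi(a)\!\!\pmod 1\}.
\]
We call $(u,a)$ a \textit{lift} of $a$ of weight $u$. The weights in $\Gamma$ are
the multiples of $d$, each taken $d$ times. In particular at most $y$ elements
have weight in $(0,y]$. The projection $\Gamma\to G$ has kernel $\BZ(n,0)$.

Put
\[
\tau=\frac{\pi}{\sqrt{6n}},\qquad f(t)=-\log(1-e^{-t}),\qquad\text{so that}\quad
n\tau+\frac{\pi^2}{6\tau}=\kappa\sqrt n .
\]
The \textit{grand canonical ensemble} of $\chi$ is the probability measure
$\mu_\chi$ on sequences over $G\setminus\ker\chi$ under which the multiplicities
$R_a$ are independent and $\mu_\chi\{R_a\ge r\}=e^{-r\tau w(a)}$. Up to a
rescaling and a truncation of the parts, it is the multiplicative measure of
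\cite{Y} with $f_k(z)=(1-z)^{-d}$. A sequence of weight $W$ has probability
$e^{-\tau W}/F_\chi$, where $\log F_\chi=\sum_{a\notin\ker\chi}f(\tau w(a))$.
Hence a family $\CA$ of sequences of weight at most $W$ satisfies
\begin{equation}\label{eq:transfer}
|\CA|\le e^{\tau W}F_\chi\,\mu_\chi(\CA).
\end{equation}
The function $f$ is convex and $\int_0^\infty f=\pi^2/6$. Therefore
\begin{equation}\label{eq:F}
\log F_\chi\le d\sum_{j\ge1}f(jd\tau)\le
\frac{\pi^2}{6\tau}-\frac1\tau\int_0^{d\tau/2}f(t)\,dt .
\end{equation}
Since $f(t)\ge\log(1/t)$, this implies
\begin{equation}\label{eq:F2}
e^{\tau n}F_\chi\le e^{\kappa\sqrt n}\min\{1,(d\tau)^{d/2}\}.
\end{equation}
The second inequality in \eqref{eq:F} holds for every $\tau>0$. Applying it to
the generating function of $p_d$ with $\tau=\pi/\sqrt{6y}$ gives
\begin{equation}\label{eq:pd}
\sum_{0\le s\le y/d}p_d(s)\le e^{\kappa\sqrt y},\qquad y>0.
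\end{equation}

The r\^ole of the \textit{small canonical ensemble} is played by the set
$\CM_\chi$ of sequences over $G$ which have sum $0$ and weight exactly $n$, and
whose terms in $\ker\chi$ form a zero-sum free sequence. If $G$ is cyclic and
$d_\chi=1$, these are the partitions of $n$ with at least two parts, multiplied
by a fixed unit.

\begin{lemma}\label{lem:Mchi}
All members of $\CM_\chi$ are atoms. If $d=d_\chi$ is fixed and $n\to\infty$,
then
\[
|\CM_\chi|=\frac{Z(\ker\chi)}{d}\,p_d(n/d)+O\bigl(e^{\kappa\sqrt n/2}\bigr).
\]
\end{lemma}

\begin{proof}
A nonempty proper subsequence with sum $0$ would have weight $0$ or $n$. Then
either it or its complement would be a nonempty zero-sum sequence in $\ker\chi$,
which is excluded.

There are $p_d(n/d)-d$ sequences of weight $n$ over $G\setminus\ker\chi$, and
their sums lie in $\ker\chi$. It suffices to show that these sums are
equidistributed up to the stated error. Let $\psi\colon G\to\mathbb C^*$ be a
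homomorphism whose restriction to $\ker\chi$ has order $r\ge2$. The total of the
values of $\psi$ at these sums is the coefficient of $z^{n/d}$ in
$\prod_{a\notin\ker\chi}(1-\psi(a)z^{w(a)/d})^{-1}$. The elements of weight $jd$
form a coset of $\ker\chi$, and contribute a factor
$(1-\zeta_jz^{jr})^{-d/r}$ with $|\zeta_j|=1$. By \eqref{eq:pd} the coefficient
is at most $e^{\kappa\sqrt n/r}$ in absolute value. Fourier inversion on
$\ker\chi$ completes the proof.
\end{proof}

\section{Structure of zero-sum free sequences}\label{sec:str}

In this section $n$ is large and
\[
k=\lfloor\sqrt n/\log^3n\rfloor,\qquad N=41n^3/k^5,\qquad K=\lceil N/k\rceil .
\]
Thus $N=O(\sqrt n\log^{15}n)$ and $K=O(\log^{18}n)$. We first find a character
for which almost all values have small lifts. The greedy construction in the
proof goes back to Erd\H{o}s and Heilbronn~\cite{EH}.

\begin{lemma}\label{lem:bohr}
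For every zero-sum free sequence $S$ there are a character $\chi\ne0$ and a set
$E_0$ of at most $4k$ values such that each value outside $E_0$ has a lift to
$\Gamma_\chi$ with weight in $[-N,N]$.
\end{lemma}

\begin{proof}
We may assume that $S$ has more than $4k$ values. Take three disjoint sets
$A_1,A_2,A_3$ of $k$ values each. Let $X$ be the set of all subsums of $A_1$, and
let $Y$ and $Y'$ be the sets of nonempty subsums of $A_2$ and $A_3$. As long as
there is a value $a\notin A_1\cup A_2\cup A_3$ with $|(X+a)\setminus X|>n/k$, add
it to $A_1$ and update $X$. The process stops in fewer than $k$ steps. Put
$E_0=A_1\cup A_2\cup A_3$.

Write $\widehat X(\chi)=\sum_{x\in X}e^{2\pi\ii\chi(x)}$. Since
$0\notin X+Y+Y'$, we have
$\sum_\chi\widehat X(\chi)\widehat Y(\chi)\widehat{Y'}(\chi)=0$. By the
Cauchy--Schwarz inequality, Parseval's identity and Olson's theorem, some
$\chi\ne0$ satisfies
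\[
|\widehat X(\chi)|\ge\frac{|X|\sqrt{|Y||Y'|}}{n}\ge\frac{k^4}{81n}.
\]
Let $\|\cdot\|$ denote the distance to the nearest integer. For a value
$a\notin E_0$,
\[
4\|\chi(a)\|\,|\widehat X(\chi)|\le
|1-e^{2\pi\ii\chi(a)}|\,|\widehat X(\chi)|\le|(X+a)\triangle X|\le 2n/k .
\]
Hence $n\|\chi(a)\|\le N$.
\end{proof}

The next statement bounds the total weight, with the exact constant. For prime
$n$ results of this type are proved in \cite{NSV,NV}. The use of sums with many
representations follows S\'ark\"ozy~\cite{Sar}.

\begin{proposition}\label{prop:cover}
Let $n$ be large enough and let $S$ be a zero-sum free sequence or an atom over
$G$. There are a character $\chi\ne0$ and a set $E$ of at most
$\sqrt n/\log^2n$ values such that the terms of $S$ outside $E$ form a zero-sum
free sequence of $\chi$-weight less than $n$.
\end{proposition}

\begin{proof}
An atom becomes zero-sum free when one value is discarded. So it is enough to
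treat zero-sum free $S$ and to obtain $|E|\le7k$. Take $\chi$ and $E_0$ from
Lemma~\ref{lem:bohr}, and identify each value outside $E_0$ with its lift of
weight in $[-N,N]$. If fewer than $k$ of these lifts have positive weight and
fewer than $k$ have negative weight, we add them all to $E_0$ and are done.
Otherwise, changing the sign of $\chi$ if necessary, choose a set $A$ of $k$
values outside $E_0$ with weights in $(0,N]$.

\smallskip
We first show that the subsums of $A$ contain a long piece of a subgroup of small
index. Let $P\subset\Gamma$ consist of the elements which are the sum of at least
$k/(8K)$ ordered pairs of distinct elements of $A$. There are at most
$2N\le2Kk$ possible sums, so at most $k^2/4$ pairs have their sum outside $P$.
No sum comes from more than $k$ pairs, and hence $|P|\ge k/2$. Different
unordered pairs with the same sum are disjoint. Choosing pairs one after another,
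we see that any sum of at most $k/(32K)$ elements of $P$, with repetitions
allowed, is a subsum of $A$.

Let $g\in P$ have the largest weight, say $y$; then $k/2\le y\le2N$. The $y$
elements with weights in $(0,y]$ are representatives of $\Gamma/\langle g\rangle$,
so $P$ maps injectively to this quotient. Its image $\bar P$ contains $0$. Put
$\Gamma_1=\langle P\rangle$ and $\Delta=\Gamma_1/\langle g\rangle$. Then
\[
q:=[\Gamma:\Gamma_1]\le y/|P|\le4K .
\]
If $h\bar P\ne\Delta$, then $\bar P$ meets at least two cosets of the stabilizer
of $h\bar P$. Kneser's theorem then gives $2N\ge|\Delta|>|h\bar P|\ge hk/4$, so
$h<8K$. Consequently every element of $\Gamma_1$ is the sum of $8K$ elements of
$P$ and a multiple $jg$ with $j\in\BZ$. If its weight lies in
$[16KN,100K^2N]$, then $0\le j\le200K^3$. Since $8K+200K^3\le k/(32K)$, all such
elements of $\Gamma_1$ are nonempty subsums of $A$.

\smallskip
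Next we enlarge the subgroup so that it contains almost all values. Call a coset
of $\Gamma_1$ \textit{rich} if it contains at least $q$ values outside
$E_0\cup A$. Form a set $V$ by taking $q$ of these values from every rich coset,
and all of them from the other cosets. Then $|V|\le16K^2$. Let $\Gamma_2$ be
generated by $\Gamma_1$ and the rich cosets. Every coset of $\Gamma_1$ in
$\Gamma_2$ contains a subsum of $V$, whose weight is at most $16K^2N$ in absolute
value. Hence every element of $\Gamma_2$ with weight in $[32K^2N,84K^2N]$ is a
nonempty subsum of $A\cup V$.

The terms of $S$ with values outside $E_0\cup A\cup V$ all lie in $\Gamma_2$. Let
$X^+$ be the sum of their positive weights and $-X^-$ the sum of their negative
weights. Every point of $[-X^-,X^+]$ is within $N$ of the weight of some subsum
of these terms. So every element of $\Gamma_2$ with weight in
\[
[\,33K^2N-X^-,\;83K^2N+X^+\,]
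\]
is a nonempty subsum of lifted terms of $S$. Let $(ln,0)$ with $l\ge1$ generate
$\Gamma_2\cap\BZ(n,0)$. Neither $(0,0)$ nor $(ln,0)$ is such a subsum, because
$S$ is zero-sum free. Since $33K^2N<n$, we conclude that
\[
X^-<33K^2N,\qquad X^+<ln .
\]
Any $s$ distinct elements of negative weight have total weight at most $-s^2/2$.
So at most $\sqrt{66K^2N}\le k$ values contribute to $X^-$. Let $E$ consist of
these values together with $E_0\cup A\cup V$. Then $|E|\le7k$.

If $\Gamma_2$ projects onto a proper subgroup of $G$, take a nonzero character
vanishing on that subgroup; the terms outside $E$ then have weight $0$. Otherwise
$G\cong\Gamma_2/\BZ(ln,0)$, and $(u,a)\mapsto u/(ln)$ defines a character of $G$.
It is nonzero at $g$. With respect to this character the terms outside $E$ have
total weight $X^+/l<n$.
\end{proof}

Proposition~\ref{prop:cover} splits $S$ into three parts: the terms in $E$, a
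zero-sum free sequence $S_0$ over $\ker\chi$, and a sequence $S_+$ over
$G\setminus\ker\chi$ of weight less than $n$. No multiplicity exceeds $n$, so the
number of choices for $\chi$ and the first part is at most
\begin{equation}\label{eq:cost}
n(n^2+1)^{\sqrt n/\log^2n}\le e^{4\sqrt n/\log n}.
\end{equation}

For a group $G$ of order $n$ and exponent $m$ put
$Q(G)=\sum_{0\le s<m}p_{n/m}(s)$. By \eqref{eq:pd},
$Q(G)\le e^{\kappa\sqrt n}$.

\begin{thm}\label{thm:log}
Uniformly over all abelian groups $G$ of order $n\ge2$, both $\log M(G)$ and
$\log Z(G)$ are equal to $\log Q(G)+O(\sqrt n/\log n)$.
\end{thm}

\begin{proof}
By \eqref{eq:ZM} it suffices to consider $Z(G)$. If $\chi$ has order $m$, then
the $Q(G)$ sequences over $G\setminus\ker\chi$ of weight less than $n$ are
zero-sum free. This gives the lower bound.

For the upper bound let $\omega(n)=\sqrt n/\log(n+2)$, an increasing function. We
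prove $Z(G)\le Q(G)e^{C\omega(n)}$ by induction on $n$. Small $n$ are covered by
taking $C$ large. Fix $\chi\ne0$, put $d=n/m$, and note that $d_\chi=rd$ for an
integer $r$. Label the $rd$ colours by pairs $(i,t)$ with $1\le i\le d$ and
$0\le t<r$. Replacing a part $j$ of colour $(i,t)$ by a part $jr-t$ of colour $i$
shows that there are at most $Q(G)$ choices for $S_+$. Also
$Q(\ker\chi)\le Q(G)$, because the invariant factors of a subgroup divide those
of the group.

If $d_\chi\le n^{3/4}$, then $Q(\ker\chi)\le e^{\kappa n^{3/8}}$. If
$d_\chi>n^{3/4}$, then $S_+$ has fewer than $n^{1/4}$ terms, so there are at most
$n^{n^{1/4}}$ choices for it. In both cases the product of $Q(\ker\chi)$ and the
number of choices for $S_+$ is at most $Q(G)e^{\omega(n)}$ for large $n$. Since
$d_\chi\le n/2$, the induction hypothesis and \eqref{eq:cost} give
\[
\log\frac{Z(G)}{Q(G)}\le6\omega(n)+C\omega(n/2)
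\le\bigl(6+\tfrac34C\bigr)\omega(n).
\]
This closes the induction when $C\ge24$.
\end{proof}

\section{Estimates in the grand canonical ensemble}\label{sec:grand}

From now on $\eta>0$ is a sufficiently small absolute constant, and $n$ is large
in terms of $\eta$. For a character with $d=d_\chi\le\eta\sqrt n/200$ let $b$ be
the largest multiple of $2d$ not exceeding $\eta\sqrt n$, and put
\[
B=\{a\in G\colon0<w(a)\le b\}.
\]
Then $|B|=b\ge0.99\,\eta\sqrt n$, $d\le b/100$ and $\tau b\le2\eta$. We identify
the elements of $B$ with their lifts of weight in $(0,b]$.

\begin{definition}
An atom $S$ is \textit{$\chi$-regular} if
\begin{enumerate}
\item[(a)] $d_\chi\le\eta\sqrt n/200$;
\item[(b)] at least $0.99b$ elements of $B$ occur in $S$;
\item[(c)] the terms of $S$ of weight at most $n^{3/5}$ have total weight at
least $0.7n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reg}
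There is an absolute constant $c_1>0$ such that all but at most
$e^{(\kappa-c_1)\sqrt n}$ atoms are $\chi$-regular for some $\chi\ne0$.
\end{lemma}

\begin{proof}
Split an atom according to Proposition~\ref{prop:cover}, and suppose that it is
not regular for the resulting character $\chi$. By \eqref{eq:cost} it suffices to
bound the number of pairs $(S_0,S_+)$ for a given $\chi$ by
$e^{(\kappa-c)\sqrt n}$ with some $c>0$.

If $d>n^{3/4}$, there are $e^{o(\sqrt n)}$ choices for $S_+$. By
Theorem~\ref{thm:log} there are at most $e^{\kappa\sqrt{n/2}+o(\sqrt n)}$ choices
for $S_0$, and the bound follows.

If $d\le n^{3/4}$, the same theorem leaves $e^{o(\sqrt n)}$ choices for $S_0$,
and it remains to count $S_+$. If (a) fails, then by \eqref{eq:transfer} and
\eqref{eq:F} their number is at most
$\exp\bigl(\kappa\sqrt n-\tau^{-1}\int_0^{\eta/400}f\bigr)$. If (a) holds and (b)
fails, then more than $b/100$ elements of $B$ are absent from $S_+$. Under
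$\mu_\chi$ the elements of $B$ are absent independently, each with probability at
most $\tau b\le2\eta$. So this event has probability at most
$2^b(2\eta)^{b/100}\le2^{-b}$, and \eqref{eq:transfer} and \eqref{eq:F2} give at
most $e^{\kappa\sqrt n}2^{-b}$ choices. Finally, if (c) fails, then by
\eqref{eq:pd} the terms of $S_+$ of weight at most $n^{3/5}$ can be chosen in at
most $e^{\kappa\sqrt{0.7n}}$ ways. The other terms number fewer than $n^{2/5}$
and can be chosen in $e^{o(\sqrt n)}$ ways.
\end{proof}

Condition (b) is useful because of the following observation.

\begin{lemma}\label{lem:pairs}
Let $A\subset B$ and $|A|\ge0.9b$. Then every $\gamma\in\Gamma$ with weight in
$[b/2,3b/2]$ is a sum of two distinct elements of $A$. Moreover, for $j\ge1$
every element of $\Gamma$ with weight in $[jb/2,3jb/2]$ is a sum of $j$ such
elements~$\gamma$.
\end{lemma}

\begin{proof}
At least $b/2-d$ elements $\gamma_1\in B$ satisfy $\gamma-\gamma_1\in B$. At most
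$d$ of them have $2\gamma_1=\gamma$. For at most $0.2b$ of them, $\gamma_1$ or
$\gamma-\gamma_1$ is missing from $A$. Since $b/2-2d-0.2b>0$, the first claim
follows. The second holds because $b/2$ is a multiple of $d$ and every multiple
of $d$ is a weight.
\end{proof}

We can now show that different characters give almost disjoint families.

\begin{lemma}\label{lem:overlap}
Fix $D$. There is $c_2>0$ such that for large $n$ and any distinct nonzero
characters $\chi,\chi'$ with kernels of order at most $D$,
\[
|\CM_\chi\cap\CM_{\chi'}|\le e^{(\kappa-c_2)\sqrt n}.
\]
\end{lemma}

\begin{proof}
Write $w=w_\chi$, $w'=w_{\chi'}$ and $\psi=\chi-\chi'$, and let $B$ be the set
defined by $\chi$. Put $A=\{a\in B\colon|w(a)-w'(a)|\le b/100\}$, so that
$\|\psi(a)\|\le b/(100n)$ on $A$. Suppose that $|A|\ge0.9b$. Every element of $G$
has a lift with weight in $[n,2n)$. By Lemma~\ref{lem:pairs} with
$j=\lfloor2n/b\rfloor$ it is a sum of at most $4n/b$ elements of $A$. Then
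$\|\psi\|\le0.04$ on $G$, which is impossible for $\psi\ne0$. Hence
$|B\setminus A|>0.1b$.

For a sequence in $\CM_\chi\cap\CM_{\chi'}$, the terms in
$\ker\chi\cup\ker\chi'$ can be chosen in $O(1)$ ways. The other terms have total
weight at most $n$ with respect to $\bar w=(w+w')/2$. As in \eqref{eq:transfer},
they can be chosen in at most
\[
\exp\Bigl(\tau n+\sum_{a\notin\ker\chi\cup\ker\chi'}f(\tau\bar w(a))\Bigr)
\]
ways. The difference $\frac12(f(t)+f(t'))-f\bigl(\frac{t+t'}2\bigr)$ is
nonnegative and grows as $t'$ moves away from $t$. Since $f''$ is bounded below
on $(0,2]$ by a positive number, the difference is at least some $c(\eta)>0$
whenever $t\le1$ and $|t-t'|\ge\eta/100$. This applies to $t=\tau w(a)$ and
$t'=\tau w'(a)$ for $a\in B\setminus(A\cup\ker\chi')$. So the exponent above is
at most
\[
\tau n+\tfrac12(\log F_\chi+\log F_{\chi'})-c(\eta)(0.1b-D),
\]
and \eqref{eq:F2} finishes the proof.
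\end{proof}

\section{Counting in the small canonical ensemble}\label{sec:small}

Proposition~\ref{prop:cover} says nothing about the exceptional terms. For a
regular atom they obey an exact linear relation. Define the \textit{signed
weight} of $a\in G$ as the weight of its unique lift in $(-b/2,\,n-b/2]$.

\begin{lemma}\label{lem:exact}
The signed weights of the terms of a $\chi$-regular atom $S$ sum to $n$. The
negative ones sum to $-T$ with $0\le T<b/2$. If $T=0$, then $S\in\CM_\chi$.
\end{lemma}

\begin{proof}
Let $A=B\cap\supp S$, and let $S'$ be obtained from $S$ by removing one copy of
each element of $A$. We may apply Lemma~\ref{lem:pairs} up to $b/25$ times in
succession, deleting the chosen pair each time, since at least $0.9b$ elements
always remain. Hence every element of $\Gamma$ with weight in $[b/2,b^2/25]$ is
the sum of a nonempty proper subset of $A$. As $S$ is an atom, it follows that
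\begin{equation}\label{eq:gap}
\text{no subsum of $S'$ has a lift with weight in $[-b^2/25,\,-b/2]$.}
\end{equation}

Add the terms of negative signed weight one at a time. Each step is shorter than
$b/2$, so the partial sums cannot jump over the interval in \eqref{eq:gap}.
Therefore $T<b/2$.

Suppose that the positive signed weights in $S'$ sum to at least $n$. Call a term
of positive signed weight \textit{small} if that weight is at most $n^{3/5}$, and
\textit{large} otherwise. By (c), the small terms of $S'$ have total weight at
least $0.7n-b^2\ge0.6n$. Choose a subsequence $U$ of large terms as follows. If
some large term has weight at least $0.4n$, take this term alone. Otherwise take
large terms until their total reaches $0.4n$ or none is left. In all cases $U$
has weight at most $n-b/2$, while $U$ together with all small terms of $S'$ has
weight at least $n$. Add the small terms to $U$ one at a time. The interval
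$[n-b^2/25,\,n-b/2]$ is longer than $n^{3/5}$, so some partial sum falls in it.
This contradicts~\eqref{eq:gap}.

Thus the total signed weight of $S$ lies between $0.7n-b/2$ and $n+b^2$. It is a
multiple of $n$, so it equals $n$. The terms in $\ker\chi$ form a proper
subsequence, which is zero-sum free. If $T=0$, the signed weights coincide with
the weights, and so $S\in\CM_\chi$.
\end{proof}

To fix the total weight we need only the upper half of a local limit theorem. In
the rest of this section $C$ denotes absolute constants which do not depend on
$\eta$.

\begin{lemma}[Local estimate]\label{lem:local}
Let $d=d_\chi\le\eta\sqrt n/200$, and let $\CA$ be an event determined by the
multiplicities $R_a$, $a\in B$. Then for every $W$
\[
\mu_\chi\Bigl(\CA\cap\Bigl\{\sum\nolimits_aw(a)R_a=W\Bigr\}\Bigr)
\le Cd^{3/2}n^{-3/4}\mu_\chi(\CA).
\]
\end{lemma}

\begin{proof}
Put $J=\lfloor\sqrt n/d\rfloor$. For $J<j\le2J$ choose an element $a_j$ of weight
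$jd$; these elements are not in $B$. After conditioning on all other
multiplicities, it suffices to show that $\sum_jjR_{a_j}$ takes each value with
probability at most $CJ^{-3/2}$. The parameters $x_j=e^{-\tau jd}$ are at least
$e^{-2\pi/\sqrt6}$. So there is an absolute constant $c>0$ for which the
characteristic function of $jR_{a_j}$ at $2\pi\theta$ has modulus
\[
\Bigl(1+\frac{2x_j}{(1-x_j)^2}(1-\cos2\pi j\theta)\Bigr)^{-1/2}
\le e^{-c(1-\cos2\pi j\theta)}.
\]
For $|\theta|\le1/2$, with another absolute constant $c'>0$,
\[
\sum_{J<j\le2J}(1-\cos2\pi j\theta)\ge
J-\Bigl|\frac{\sin\pi J\theta}{\sin\pi\theta}\Bigr|
\ge c'\min\{J^3\theta^2,J\}.
\]
Integration over $\theta$ gives the claim.
\end{proof}

In the next proof, a missing subsum is shown to be unlikely by looking at its
representations as a sum of two parts. This device is familiar from the work of
Erd\H{o}s, Nicolas and S\'ark\"ozy~\cite{ENS}.

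\begin{lemma}\label{lem:count}
Let $d=d_\chi\le\eta\sqrt n/200$ and put
$\Lambda_d=e^{\kappa\sqrt n}n^{-3/4}(Cd\tau)^{d/2}$, with a suitable absolute
constant $C$. Then $|\CM_\chi|\le\Lambda_d$, and at most $\tau\Lambda_d$ atoms
outside $\CM_\chi$ are $\chi$-regular.
\end{lemma}

\begin{proof}
In both counts the terms in $\ker\chi$ can be chosen in at most $4^d$ ways. For
$\CM_\chi$ the other terms have weight exactly $n$. So the first bound follows
from \eqref{eq:transfer}, \eqref{eq:F2} and Lemma~\ref{lem:local}.

Now let $S\notin\CM_\chi$ be regular. By Lemma~\ref{lem:exact} we have $0<T<b/2$,
and the terms of positive signed weight have total weight $n+T$. For a given $T$,
the terms of negative signed weight can be chosen in at most $e^{\kappa\sqrt T}$
ways, by \eqref{eq:pd}. Fix them, and let $-\gamma\in\Gamma$ be the sum of their
lifts. Then $\gamma$ has weight $T$. It is not a subsum of the positive terms,
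since otherwise $S$ would have a nonempty proper subsequence with sum~$0$.

In particular $\gamma$ does not occur in $S$, an event of $\mu_\chi$-probability
at most $\tau T$. Next, $T-d$ elements have weight in $(0,T)$, and at most $d$ of
them satisfy $2\gamma_1=\gamma$. So there are at least $(T-2d)/2$ disjoint pairs
of distinct elements of $B$ with sum $\gamma$. In each pair some element must be
absent from $S$, which has probability at most $\tau T\le1/4$. These events are
independent and are determined by the multiplicities in $B$. Their intersection
has probability at most $\tau T\,2^{2d-T}$.

Apply \eqref{eq:transfer} with $W=n+T$, then \eqref{eq:F2} and
Lemma~\ref{lem:local}. Since $e^{\tau T}\le2$, the number of atoms in question is
at most
\[
4^d\,e^{\kappa\sqrt n}(d\tau)^{d/2}\,Cd^{3/2}n^{-3/4}
\sum_{T\ge1}e^{\kappa\sqrt T}\,\tau T\,2^{2d-T}.
\]
The series converges, and the second bound follows after enlarging $C$.
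\end{proof}

The lemmas combine to give the main result.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\begin{equation}\label{eq:main}
M(\BZ_n)=\varphi(n)p(n)+\varphi(n/2)\,p_2(n/2)
+O\bigl(n^{-1/2}\varphi(n)p(n)\bigr),
\end{equation}
where the second term is omitted if $n$ is odd.

Let $H$ be a fixed abelian group of order $d\ge2$, and let $m\to\infty$ through
multiples of the exponent of $H$. If $\nu$ is the number of elements of order $m$
in $\BZ_m\oplus H$, then
\begin{equation}\label{eq:main2}
M(\BZ_m\oplus H)=\frac{\nu\,Z(H)}{d}\,p_d(m)\bigl(1+O(m^{-1/2})\bigr).
\end{equation}
\end{thm}

\begin{proof}
We treat both statements together by allowing $d=1$. Let $G=\BZ_m\oplus H$ and
$n=dm$; the implied constants may depend on $H$. The character group is
isomorphic to $G$. If $(x,h)\in G$ has order $m'$, then $x$ has order $m'/s$ for
some divisor $s$ of $d$. So for each $d'$ at most $d^2\varphi(m)$ characters have
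$d_\chi=d'$, and there are none unless $d$ divides $d'$.

We take $\eta$ so small that $Cd'\tau\le1/4$ for $d'\le\eta\sqrt n/200$, where
$C$ is the constant of Lemma~\ref{lem:count}. For fixed $r$ and $d'\ge r$ in this
range we have $(Cd'\tau)^{d'/2}\le(Cd'\tau)^{r/2}2^{r-d'}$. Summing over such
$d'$ and using \eqref{eq:mein}, we obtain
\[
\sum_{d'\ge d}\tau\Lambda_{d'}+\sum_{d'\ge d+2}\Lambda_{d'}
=O\bigl(e^{\kappa\sqrt n}n^{-3/4}\tau^{d/2+1}\bigr)
=O\bigl(m^{-1/2}p_d(m)\bigr).
\]
By Lemmas~\ref{lem:reg} and~\ref{lem:count}, all but
$O(m^{-1/2}\varphi(m)p_d(m))$ atoms therefore lie in the union of the families
$\CM_\chi$ with $d_\chi\le d+1$. These families consist of atoms by
Lemma~\ref{lem:Mchi}. There are at most $n$ of them, and their pairwise
intersections are exponentially small by Lemma~\ref{lem:overlap}. Hence
\[
M(G)=\sum_{\chi\colon d_\chi\le d+1}|\CM_\chi|
+O\bigl(m^{-1/2}\varphi(m)p_d(m)\bigr).
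\]

The characters with $d_\chi=d$ are those of order $m$, and there are
$\nu\ge\varphi(m)$ of them. Each is a surjection of $\BZ_m$-modules onto a free
module. It therefore splits, and its kernel is isomorphic to $H$. The case
$d_\chi=d+1$ occurs only when $d=1$ and $n$ is even. There are then
$\varphi(n/2)$ such characters, and $Z(\BZ_2)=2$. Both formulas now follow from
Lemma~\ref{lem:Mchi}.
\end{proof}

\section{Examples}\label{sec:ex}

We describe what the theorems give for three families of groups.

\subsection*{Cyclic groups}

The atoms of index one are the members of the families $\CM_\chi$ with
$d_\chi=1$. By the proof of Theorem~\ref{thm:main}, the proportion of all other
atoms is $O(n^{-1/2})$ for odd $n$. For even $n$, formula \eqref{eq:mein} shows
that it is asymptotic to
\[
2\,(2/3)^{1/4}\,\frac{\varphi(n/2)}{\varphi(n)}\,n^{-1/4}.
\]

Thus a uniformly random atom is within total variation distance $O(n^{-1/4})$ of
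a uniformly random partition of $n$ multiplied by an independent uniformly random
unit. Limit theorems for partitions carry over to atoms. For instance, let $\ell$
be the number of terms of a random atom, that is, the degree of a random
monomial generator of the ring of invariants. The theorem of Erd\H{o}s and Lehner
\cite{EL} gives
\[
\mathbb P\Bigl\{\ell\le\frac{\sqrt{6n}}{2\pi}\log n+y\sqrt n\Bigr\}\to
\exp\Bigl(-\frac{\sqrt6}{\pi}e^{-\pi y/\sqrt6}\Bigr).
\]

We can also count zero-sum free sequences. By Olson's theorem every atom has at
most $3\sqrt n+1$ values. The number of distinct parts, summed over all
partitions of $n$, equals $\sum_{j<n}p(j)\sim p(n)/\tau$. Hence \eqref{eq:ZM}
yields
\[
Z(\BZ_n)\sim\frac{\sqrt{6n}}{\pi}\,\varphi(n)p(n).
\]

\subsection*{Groups with a cyclic subgroup of index two}

Take $H=\BZ_2$ and even $m$ in \eqref{eq:main2}. Here $Z(H)/d=1$, and the number
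of elements of order $m$ depends on $m$ modulo $4$. We obtain
\[
M(\BZ_m\oplus\BZ_2)\sim
\begin{cases}
2\varphi(m)p_2(m),&m\equiv0\pmod4,\\
3\varphi(m)p_2(m),&m\equiv2\pmod4.
\end{cases}
\]
This has the same exponential order as $M(\BZ_{2m})$, but is smaller by a factor
of order $m^{1/4}$.

\subsection*{Squares of cyclic groups}

For $G=\BZ_m\oplus\BZ_m$ only Theorem~\ref{thm:log} applies. In this case $Q(G)$
counts the $m$-tuples of partitions of total size less than $m$. Cram\'er's large
deviation theorem, applied to $m$ independent grand canonical partitions, gives
\[
\lim_{m\to\infty}M(\BZ_m\oplus\BZ_m)^{1/m}
=\min_{0<x<1}\;\frac1x\prod_{j\ge1}\frac1{1-x^j}=5.35\ldots
\]
We do not obtain an asymptotic formula for these groups. Their characters all
violate condition (a), so the argument of Section~\ref{sec:small} does not cover
them.

\end{document}
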